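\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\uZ}{\underline{\mathcal{Z}}}
\newcommand{\dist}{\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Cyclicity in Dirichlet spaces and $\cK$-sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the closed subsets $E$ of the circle such that, in every
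harmonically weighted Dirichlet space, the Brown--Shields criterion holds for
all outer functions whose boundary zeros lie in $E$. They are the countable
unions of $\cK$-sets. For these sets we also describe the invariant subspace
generated by such a function. In the classical Dirichlet space, we prove the
criterion whenever $\log|f|\in L^p(\T)$ for some $p>1$, which is the full range
of exponents.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns cyclic vectors in harmonically weighted Dirichlet spaces.
Its aim is to find out on which sets capacity alone decides whether an outer
function is cyclic.

Let $m$ and $A$ be the normalized length and area measures on the circle $\T$
and the disc $\D$. The local Dirichlet integral of $v\in L^2(\T)$ at
$\zeta\in\T$ is
\[
\cD_\zeta(v):=\inf_{c\in\C}\int_\T\frac{|v(\xi)-c|^2}{|\xi-\zeta|^2}\,dm(\xi).
\]
At most one $c$ gives a finite value. It is then the radial limit at $\zeta$ of
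the Poisson integral of $v$, and we denote it by $v(\zeta)$. For a nonzero
finite positive measure $\mu$ on $\T$, put
\[
\cD_\mu(v):=\int_\T\cD_\zeta(v)\,d\mu(\zeta),\qquad
\|v\|_\mu^2:=\|v\|_{L^2}^2+\cD_\mu(v).
\]
The functions of finite norm form a Hilbert space $\cD^h(\mu)$, and
$\cD(\mu):=\cD^h(\mu)\cap H^2$ is the space introduced by Richter \cite{Ri}.
The choice $\mu=m$ gives the classical Dirichlet space $\cD$. The capacity
$c_\mu(B)$ of a set $B\subset\T$ is the infimum of $\|v\|_\mu^2$ over the
functions $v\ge0$ such that $v\geq1$ a.e.\ on an open set containing $B$. Sets
of capacity zero are called polar, and q.e.\ means outside a polar set.

For $f\in\cD(\mu)$, let $[f]$ be the closure of the polynomial multiples of
$f$. The function $f$ is cyclic if $[f]=\cD(\mu)$. We use two zero sets,
\[
\cZ(f):=\{\zeta\in\T:\lim_{r\to1}f(r\zeta)=0\},\qquad
\uZ(f):=\{\zeta\in\T:\liminf_{z\to\zeta}|f(z)|=0\},
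\]
which coincide when $f$ is in the disc algebra $A(\D)$. Each $B\subset\T$
determines a closed shift-invariant subspace
\[
\cD_B(\mu):=\{g\in\cD(\mu): g=0\text{ q.e.\ on }B\}.
\]

A cyclic function is outer and satisfies $c_\mu(\cZ(f))=0$. Brown and Shields
\cite{BS} conjectured the converse in $\cD$. The converse holds in $\cD$ when
$\uZ(f)$ is countable \cite{HS,RS2}, and in $\cD(\mu)$ when $\supp\mu$ is
countable \cite{EEK}. Other cases are treated in \cite{EKR,EL,EEL,EKM}, and
superharmonic weights in \cite{BEEH}. Recently Chen, Fang and Guo \cite{CFG}
disproved the conjecture, and Malman \cite{Ma} showed that it fails even for
smooth functions vanishing on a polar Carleson set. This leaves the problem of
finding the exact range of validity of the criterion.

\subsection{Invariant subspaces and $\cK$-sets}

Write $\dist(z,E)$ for the distance from $z$ to $E$, and
$E_t:=\{\zeta\in\T:\dist(\zeta,E)\le t\}$. A closed set $E\subset\T$ is a
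$\cK$-set if, for some $c_E>0$,
\begin{equation}\tag{$\cK$}
\sup_{\zeta\in I}\dist(\zeta,E)\ge c_E|I|\qquad\text{for every arc }I.
\end{equation}
Our starting point is a theorem of El-Fallah, Kellay and Mahzouli
\cite[Theorem 1.6]{EKM}. It says that an outer function
$f\in\cD(\mu)\cap A(\D)$ is cyclic if $E=\cZ(f)$ is a $\cK$-set and
\begin{equation}\label{hcond}
\mu(E_t)=O(h(t)),\qquad \int_0\frac{dt}{h(t)}=\infty,
\end{equation}
where $h(t)/t$ decreases and $h(t)/t^\sigma$ increases for some $\sigma>0$.
These assumptions imply that $E$ is polar \cite[Theorem 6.3]{EKM}.

Our main result replaces \eqref{hcond} by the necessary condition. It requires
no continuity, allows countably many $\cK$-sets, and identifies $[f]$ also when
$f$ is not cyclic.

\begin{thm}\label{thmA}
Let $f\in\cD(\mu)$ be outer, and suppose that $\uZ(f)\cap\supp\mu$ is contained
in a countable union of $\cK$-sets. Then
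\[
[f]=\cD_{\cZ(f)}(\mu).
\]
In particular, $f$ is cyclic in $\cD(\mu)$ if and only if $c_\mu(\cZ(f))=0$.
\end{thm}

\begin{cor}\label{corA}
If $\supp\mu$ is a countable union of $\cK$-sets, then the Brown--Shields
conjecture holds in $\cD(\mu)$. Moreover, every nonzero closed invariant
subspace has the form $\Theta H^2\cap\cD_B(\mu)$, with $\Theta$ inner and
$B\subset\T$.
\end{cor}

Points are $\cK$-sets, so this contains the case of countable support
\cite{EEK}. It also applies, for instance, to every measure on the triadic
Cantor set.

\subsection{Optimality of the geometric condition}

The class of zero sets in Theorem \ref{thmA} cannot be enlarged.

\begin{thm}\label{thmB}
Let $E\subset\T$ be a closed set which is not a countable union of $\cK$-sets.
Then there are a purely atomic measure $\mu$ and an outer function
$f\in\cD(\mu)\cap A(\D)$ such that $\cZ(f)\subset E$, $c_\mu(\cZ(f))=0$, and
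$f$ is not cyclic in $\cD(\mu)$.
\end{thm}

Theorems \ref{thmA} and \ref{thmB} together give a characterization.

\begin{cor}
For a closed set $E\subset\T$, the following are equivalent.
\begin{enumerate}
\item $E$ is a countable union of $\cK$-sets.
\item For every $\mu$, each outer $f\in\cD(\mu)$ with $\uZ(f)\subset E$
satisfies $[f]=\cD_{\cZ(f)}(\mu)$.
\item For every $\mu$, each outer $f\in\cD(\mu)\cap A(\D)$ whose zero set is a
polar subset of $E$ is cyclic.
\end{enumerate}
\end{cor}

The same construction shows that \cite[Theorem 1.6]{EKM} becomes false if one
keeps \eqref{hcond} and simply deletes the condition $(\cK)$; see
\S\ref{remark}.

\subsection{Cyclicity in the classical Dirichlet space}

For $\mu=m$ much less is needed. Every outer function satisfies
$\log(1/|f(z)|)\le C(1-|z|)^{-1}$. Any smaller exponent restores the
Brown--Shields criterion, whatever the shape of the zero set.

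\begin{thm}\label{thmC}
Let $f\in\cD$ be outer, and suppose that for some $\beta<1$
\begin{equation}\label{growth}
\log\frac1{|f(z)|}\le\frac{C}{(1-|z|)^{\beta}},\qquad z\in\D.
\end{equation}
Then $f$ is cyclic in $\cD$ if and only if $\cZ(f)$ has logarithmic capacity
zero. This applies whenever $\log|f|\in L^p(\T)$ for some $p>1$.
\end{thm}

\begin{cor}\label{corC}
Let $f\in\cD$ be outer. Suppose that $\uZ(f)$ is covered by countably many
closed sets $E$, each satisfying $\log\dist(\cdot,E)\in\bigcup_{p>1}L^p(\T)$.
Then $f$ is cyclic if and only if $\cZ(f)$ has logarithmic capacity zero.
\end{cor}

By \cite{CFG,Ma}, these statements fail for $\beta=1$ and for $p=1$. The closest
earlier result is that of El-Fallah, Kellay and Ransford \cite{EKR}, who assume
that $E=\uZ(f)$ satisfies both $|E_t|=O(t^\varepsilon)$ and
$\int_0dt/|E_t|=\infty$. We do not obtain a description of all cyclic vectors
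for an arbitrary fixed measure.

Section 2 contains an estimate of the local Dirichlet integral and a
localization principle which follows from it. Theorems \ref{thmA}, \ref{thmB}
and \ref{thmC} are proved in Sections 3, 4 and 5.

\medskip
\noindent\emph{Notation.} The symbols $\lesssim$ and $\asymp$ denote one-sided
and two-sided inequalities up to constants. For an arc $I$, $|I|$ is its length
and $kI$ is the concentric arc of length $k|I|$. Outer functions defined by
their modulus are taken positive at $0$.

\section{Local Dirichlet integrals and localization}

\subsection{Known results}

Polynomials are dense in $\cD(\mu)$, the dilations $g(rz)$ of $g\in\cD(\mu)$
are bounded in norm, and
\begin{equation}\label{area}
\cD_\mu(g)=\int_\D|g'|^2P\mu\,dA,\qquad g\in H^2,
\end{equation}
where $P\mu$ is the Poisson integral of $\mu$ \cite{Ri,RS1,EKMR}. In
particular $\|g\|_\mu^2\asymp|g(0)|^2+\cD_\mu(g)$. Set
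\[
\Psi(a,b):=b^2-a^2-2a^2\log\frac ba=2\int_a^b\frac{s^2-a^2}{s}\,ds\ \ge0,
\qquad \Psi(0,b):=b^2.
\]
By the Richter--Sundberg formula \cite{RS1}, if $0\ne g\in H^2$ and
$\cD_\zeta(g)<\infty$, then
\begin{equation}\label{RS}
\cD_\zeta(g)\ge\int_\T\frac{\Psi(|g(\zeta)|,|g(\xi)|)}{|\xi-\zeta|^2}\,dm(\xi),
\quad\text{with equality if $g$ is outer.}
\end{equation}

For outer $g,h$, let $g\wedge h$ and $g\vee h$ be the outer functions with
boundary moduli $\min(|g|,|h|)$ and $\max(|g|,|h|)$. We need three results of
Richter and Sundberg \cite{RS1,RS2}; see also \cite{Al}.
\begin{enumerate}
\item[(a)] If $g,h\in\cD(\mu)$, $h$ is outer and $|g|\le C|h|$ a.e.\ on $\T$,
then $g\in[h]$.
\item[(b)] If $g,h\in\cD(\mu)$ are outer, then $\cD_\mu(g\wedge h)$ and
$\cD_\mu(g\vee h)$ are at most $\cD_\mu(g)+\cD_\mu(h)$. Moreover
$[g\wedge h]=[g]\cap[h]$ and $[g\vee h]=\overline{[g]+[h]}$.
\item[(c)] Every nonzero closed invariant subspace equals $\Theta H^2\cap[g]$,
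where $\Theta$ is its greatest common inner divisor and $g$ is a bounded outer
function.
\end{enumerate}
We also use the boundary theory of $\cD(\mu)$; see \cite{Gu,EEK}.
\begin{enumerate}
\item[(d)] Each $g\in\cD(\mu)$ has radial limits q.e., and
$c_\mu(\{|g|>t\})\lesssim\|g\|_\mu^2/t^2$. Hence $\cD_B(\mu)$ is closed. By
density of the polynomials, $g$ is quasi-continuous: there are open sets $G$ of
arbitrarily small capacity such that $g|_{\T\setminus G}$ is continuous.
\end{enumerate}

If $f$ is outer, then $[f\wedge1]=[f]$ by (b), so $\cZ(f\wedge1)$ and $\cZ(f)$
differ by a polar set. Also $\uZ(f\wedge1)=\uZ(f)$. We may therefore assume
$|f|\le1$ when convenient. We shall often use the fact that a bounded sequence
in $\cD(\mu)$ which converges pointwise converges weakly, as does a bounded
sequence in $\cD^h(\mu)$ which converges in $L^2$.

\subsection{An estimate for truncated outer functions}

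The first lemma is a variational form of \eqref{RS}. An analogue for interior
points appears in \cite{BEEH}.

\begin{lem}\label{var}
If $g\in H^2$ is outer, then for all $\zeta\in\T$ and $a\ge0$,
\[
\cD_\zeta(g)\le\int_\T\frac{\Psi(a,|g(\xi)|)}{|\xi-\zeta|^2}\,dm(\xi).
\]
\end{lem}

\begin{proof}
Suppose that the right side, say $L$, is finite. Since $g$ is outer, for
$w=r\zeta$ we have
\[
P\big[|g-g(w)|^2\big](w)=P\big[|g|^2\big](w)-|g(w)|^2
=P\big[\Psi(a,|g|)\big](w)-\Psi(a,|g(w)|).
\]
As $|\xi-w|^2\ge r|\xi-\zeta|^2$, this gives
$\|(g-g(w))/(z-w)\|_{H^2}^2\le L/r$. A weak limit point $q$ of these quotients
as $r\to1$ satisfies $g=c+(z-\zeta)q$ for a constant $c$, and
$\|q\|_{H^2}^2\le L$.
\end{proof}

If $f$ is outer and $\chi:\T\to[0,1]$ is a Borel function, we write $f\vee\chi$
for the outer function of modulus $\max(|f|,\chi)$. Here $\chi$ may vanish on a
set of positive measure.

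\begin{lem}\label{trunc}
Let $f$ be outer, $|f|\le1$, and let $U=\log(1/|f|)$. For every $\zeta\in\T$,
\[
\cD_\zeta(f\vee\chi)\le3\cD_\zeta(f)
+8\int_\T\frac{|\chi(\xi)-\chi(\zeta)|^2}{|\xi-\zeta|^2}\,(1+U(\xi))\,dm(\xi).
\]
\end{lem}

\begin{proof}
Assume $\cD_\zeta(f)<\infty$. Put $a=\max(|f(\zeta)|,\chi(\zeta))$,
$b=\max(|f(\xi)|,\chi(\xi))$ and $\Delta=|\chi(\xi)-\chi(\zeta)|$. There are
three cases.
\begin{itemize}
\item If $b\ge a$, then
$\Psi(a,b)\le2(b-a)^2\le2|f(\xi)-f(\zeta)|^2+2\Delta^2$.
\item If $b<a=|f(\zeta)|$, then $\Psi(a,b)\le\Psi(|f(\zeta)|,|f(\xi)|)$,
because $\Psi(a,\cdot)$ decreases on $(0,a]$.
\item If $b<a=\chi(\zeta)$, then $a-b\le\Delta$. For $b\ge a/2$ we have
$\Psi(a,b)\le3\Delta^2$. For $b<a/2$ we have
$\Psi(a,b)\le2a^2\log(a/b)\le8\Delta^2U(\xi)$.
\end{itemize}
Now apply Lemma \ref{var} to $f\vee\chi$ and \eqref{RS} to $f$.
\end{proof}

\subsection{Localization}

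For a closed set $E$ put $\rho_E:=\min(1,\dist(\cdot,E))$, with
$\rho_\emptyset=1$. If $f\in\cD(\mu)$ is outer and $|f|\le1$, then
$f\vee\rho_E\in\cD(\mu)$ by Lemma \ref{trunc}. The next result takes the place
of Korenblum's method, used in \cite{EKR,EEK}. Its last step extends the
familiar removal of isolated points in the countable case \cite{HS}.

\begin{prop}\label{local}
Let $f,g\in\cD(\mu)$ be outer, with $|f|\le1$. Suppose that
$\uZ(f)\cap\supp\mu$ is covered by countably many closed sets $E$, each
satisfying $g\in[f\vee\rho_E]$. Then $g\in[f]$.
\end{prop}

\begin{proof}
Let $\cJ$ be the set of Lipschitz functions $\chi:\T\to[0,1]$ such that
$g\wedge(f\vee\chi)\in[f]$. It contains $0$. By (a) and (b), a Lipschitz
function $\chi:\T\to[0,1]$ belongs to $\cJ$ as soon as
$\chi\le C\max(\chi_1,\dots,\chi_n)$ with $\chi_j\in\cJ$. By Lemma
\ref{trunc}, (b) and weak convergence, $\cJ$ is closed under uniform limits
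with bounded Lipschitz constants. Let $\Sigma$ be the set of common zeros of
$\cJ$. By compactness $(\rho_\Sigma-t)_+\in\cJ$ for all $t>0$, and therefore
$\rho_\Sigma\in\cJ$.

We claim that $\Sigma\subset\uZ(f)\cap\supp\mu$. Let $\chi:\T\to[0,1]$ be
Lipschitz. If $\supp\chi$ misses $\uZ(f)$, then $|f\vee\chi|\le C|f|$, so
$\chi\in\cJ$. If $\supp\chi$ misses $\supp\mu$, put $\chi_n=\min(\chi,n|f|)$.
By Lemma \ref{trunc} the functions $f\vee\chi_n$ are bounded in $\cD(\mu)$.
They belong to $[f]$ by (a) and converge pointwise to $f\vee\chi$. Thus again
$\chi\in\cJ$, and the claim follows.

Suppose that $\Sigma\neq\emptyset$. By Baire's theorem there are an open arc
$I$ and a set $E$ of the cover such that $\emptyset\ne\Sigma\cap I\subset E$.
Let $\chi=\rho_{\T\setminus I}$. Then $\min(\chi,\rho_E)\le\rho_\Sigma$, so by
(b)
\[
[f]\supset\big[g\wedge(f\vee\chi)\wedge(f\vee\rho_E)\big]
=[g]\cap[f\vee\chi]\cap[f\vee\rho_E]=[g]\cap[f\vee\chi].
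\]
Hence $\chi\in\cJ$. This is impossible, since $\chi>0$ on $\Sigma\cap I$. So
$\Sigma=\emptyset$ and $1\in\cJ$, that is, $[g]=[g\wedge1]\subset[f]$.
\end{proof}

\section{Invariant subspaces associated with $\cK$-sets}

We shall transfer the problem from $\cD(\mu)$ to $\cD^h(\mu)$, where functions
can be cut off freely. The two tools are an analytic substitute for the
distance function and a weighted Cauchy--Green formula. Both are in the spirit
of Dyn'kin's work on free interpolation \cite{Dy}.

\begin{lem}\label{F}
Let $E$ be a nonempty $\cK$-set. There is a holomorphic function $F$ on $\D$
such that
\[
|F'(z)|\lesssim1,\qquad 1-|z|\lesssim|F(z)|\lesssim\dist(z,E).
\]
\end{lem}

\begin{proof}
If an arc is cut into $N>2/c_E$ equal parts, then the distance of one part from
$E$ exceeds its length. Iterating, we find $\gamma\in(0,1)$ such that
\begin{equation}\label{porous}
|I\cap E_t|\lesssim|I|^{1-\gamma}t^\gamma
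\end{equation}
for all arcs $I$ and all $t>0$. Fix $0<\alpha<\gamma$ and set
\[
\Phi(z)=\int_0^2\int_{E_t}\frac{|d\xi|}{1+t-\bar\xi z}\,\frac{dt}{t^{1+\alpha}}.
\]
The kernel $(1+t-\bar\xi z)^{-1}$ has modulus $\asymp(t+|\xi-z|)^{-1}$ and real
part at least $t(t+|\xi-z|)^{-2}$. Let $\delta=\dist(z,E)$. Keeping only
$\delta/2\le t\le\delta$ and $|\xi-z|\le2\delta$, we get
$\re\Phi(z)\gtrsim\delta^{-\alpha}$.

The integral $\int_{E_t}(t+|\xi-z|)^{-2}|d\xi|$ is always $\lesssim1/t$. If
$t<\delta/2$, then $|\xi-z|\ge\delta/2$ on $E_t$, and \eqref{porous} bounds
this integral by a constant times
\[
\sum_{j\ge0}(2^j\delta)^{-1-\gamma}t^\gamma\asymp t^\gamma\delta^{-1-\gamma}.
\]
Hence $|\Phi'(z)|\lesssim\delta^{-1-\alpha}\le(1-|z|)^{-1-\alpha}$, and so
$|\Phi(z)|\lesssim(1-|z|)^{-\alpha}$. Take $F=\Phi^{-1/\alpha}$.
\end{proof}

\begin{lem}\label{schur}
For measurable $\varphi\ge0$ on $\D$, let
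\[
\mathcal B\varphi(z)=\int_\D\frac{(1-|w|)^2}{|1-\bar wz|^4}\,\varphi(w)\,dA(w).
\]
Then
$\int_\D(\mathcal B\varphi)^2P\mu\,dA\lesssim\int_\D\varphi^2P\mu\,dA$.
\end{lem}

\begin{proof}
The Cauchy--Schwarz inequality and the standard bound
$\int_\D(1-|w|)^{3/2}|1-\bar wz|^{-4}dA(w)\lesssim(1-|z|)^{-1/2}$ give
\[
\mathcal B\varphi(z)^2\lesssim(1-|z|)^{-1/2}
\int_\D\frac{(1-|w|)^{5/2}}{|1-\bar wz|^4}\,\varphi(w)^2\,dA(w).
\]
By the Poisson formula, followed by Harnack's inequality along a radius,
\[
\int_\T\frac{P\mu(r\xi)}{|1-r\bar w\xi|^4}\,dm(\xi)
\le\frac{P\mu(r^2w)}{(1-r|w|)^3}
\le\frac{4P\mu(w)}{(1-|w|)(1-r|w|)^2}.
\]
Since $\int_0^1(1-r)^{-1/2}(1-r|w|)^{-2}dr\lesssim(1-|w|)^{-3/2}$, the result
follows from Fubini's theorem.
\end{proof}

\subsection{Passing to the harmonic space}

We record some direct consequences of the definition of $\cD_\zeta$. Lipschitz
functions on $\T$ are multipliers of $\cD^h(\mu)$. The space
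$\mathcal A:=\cD^h(\mu)\cap L^\infty$ is stable under composition with
Lipschitz maps of $\C$, and it is an algebra, with
\[
\|uv\|_\mu\lesssim\|u\|_\infty\|v\|_\mu+\|v\|_\infty\|u\|_\mu.
\]
Finally, each $v\in\cD^h(\mu)$ can be written as $v=g+\bar k$ with
$g,k\in\cD(\mu)$ and $k(0)=0$, and then
$\|v\|_\mu^2=\|g\|_\mu^2+\|k\|_\mu^2$. Indeed, the difference quotients of $g$
and $\bar k$ at $\zeta$ are the projections of that of $v$ onto $H^2$ and
$L^2\ominus H^2$. In particular, trigonometric polynomials are dense in
$\cD^h(\mu)$.

\begin{prop}\label{lift}
Let $F$ be holomorphic on $\D$, with $|F'|\lesssim1$ and
$|F(z)|\gtrsim1-|z|$. Let $\cM$ be a closed invariant subspace of $\cD(\mu)$
containing $F$. Then $\cM=\cN\cap\cD(\mu)$ for some closed subspace $\cN$ of
$\cD^h(\mu)$ which is invariant under multiplication by $\zeta$ and by
$\bar\zeta$.
\end{prop}

\begin{proof}
Assume $\cM\ne\cD(\mu)$. Let $\pi:\cD(\mu)\to X:=\cD(\mu)/\cM$ be the quotient
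map, and let $S$ be the operator induced on $X$ by the shift. A holomorphic
function with bounded derivative is a multiplier of $\cD(\mu)$. It maps $\cM$
into itself, as one sees by approximating it by its dilations. Also
$F\cD(\mu)\subset\cM$, since polynomials are dense.

For $w\in\D$ let $q_w(z)=(F(w)-F(z))/(z-w)$. Then $|q_w|\lesssim1$, so
$(1-|z|^2)|q_w'(z)|\lesssim1$. Moreover $(z-w)q_w'=-F'-q_w$ is uniformly
bounded. Since $|1-\bar wz|\le1-|z|^2+|z-w|$, we obtain
\begin{equation}\label{qw}
|q_w'(z)|\lesssim|1-\bar wz|^{-1}.
\end{equation}
The identity $(z-w)q_w/F(w)=1-F/F(w)$ shows that multiplication by $q_w/F(w)$
induces an inverse of $S-w$. For $|w|>1$ an inverse is induced by $1/(z-w)$.
Thus the spectrum of $S$ lies in $\T$. Define $\Pi$ on trigonometric
polynomials by linearity and
\[
\Pi(\zeta^n)=S^n\pi(1),\qquad n\in\mathbb Z.
\]
We claim that $\Pi$ is bounded for the norm $\|\cdot\|_\mu$. As $\Pi=\pi$ on
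analytic polynomials, it suffices to prove that
$\|\Pi(\bar k)\|_X\lesssim\|k\|_\mu$ for polynomials
$k=\sum_{n\ge1}k_nz^n$.

For $0<r<1$ put
\[
R_w(z)=\frac{q_w(z)}{F(w)}\Big(\frac{1-|w|^2}{1-\bar wz}\Big)^3,\qquad
T_rk=\int_{|w|\le r}\overline{k'(w)}\,R_w\,dA(w).
\]
By \eqref{qw} and the lower bound for $|F|$,
\[
|R_w(0)|\lesssim(1-|w|)^2,\qquad
|R_w'(z)|\lesssim\frac{(1-|w|)^2}{|1-\bar wz|^4}.
\]
So \eqref{area} and Lemma \ref{schur} give $\|T_rk\|_\mu\lesssim\|k\|_\mu$,
uniformly in $r$.

To compute $\pi(T_rk)$, write $(1-x)^{-3}=\sum_lc_lx^l$. The operators $S$ and
$S^{-1}$ have spectral radius one, so
\[
\pi(R_w)=(1-|w|^2)^3\sum_{j,l\ge0}c_l\,w^j\bar w^{\,l}S^{l-j-1}\pi(1),
\]
with absolute convergence, locally uniformly in $w$. When we multiply by
$\bar w^{\,n-1}$ and average over the circle $|w|=s$, only the terms with
$j=l+n-1$ remain, and the result is $s^{2n-2}S^{-n}\pi(1)$. Therefore
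\[
\pi(T_rk)=\sum_{n\ge1}\overline{k_n}\,r^{2n}S^{-n}\pi(1)
\longrightarrow\Pi(\bar k)\qquad(r\to1),
\]
which proves the claim.

The continuous extension $\Pi:\cD^h(\mu)\to X$ agrees with $\pi$ on $\cD(\mu)$
and satisfies $\Pi(\zeta^{\pm1}v)=S^{\pm1}\Pi v$. Take $\cN=\ker\Pi$.
\end{proof}

The next lemma is a form of spectral synthesis in the harmonic space; compare
\cite{RRS,Gu}. We include its short proof.

\begin{lem}\label{synth}
Let $\cN$ be a closed subspace of $\cD^h(\mu)$, invariant under multiplication
by $\zeta$ and $\bar\zeta$. Let $f,g\in\cD(\mu)$ be bounded. If $f\in\cN$ and
$g=0$ q.e.\ on $\cZ(f)$, then $g\in\cN$.
\end{lem}

\begin{proof}
First, $f\mathcal A\subset\cN$. Indeed, the Poisson means $v_r$ of
$v\in\mathcal A$ have Fourier series converging in $C^1$, so $fv_r\in\cN$.
They are bounded in $L^\infty$ and in $\cD^h(\mu)$, so $fv_r\to fv$ weakly.

Let $\varepsilon>0$. By (d), there is an open set $G$ with
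$c_\mu(G)<\varepsilon$ such that $f$ and $g$ are continuous on $\T\setminus G$
and $g=0$ on $\cZ(f)\setminus G$. Choose $u$ with $0\le u\le1$, $u=1$ a.e.\ on
$G$ and $\|u\|_\mu^2<\varepsilon$. Set
\[
g_\varepsilon=(1-u)\,(1-\varepsilon/|g|)_+\,g\in\mathcal A.
\]
On the compact set $\{\zeta\notin G:|g(\zeta)|\ge\varepsilon\}$ we have
$|f|\ge\eta$ for some $\eta>0$, and $g_\varepsilon=0$ a.e.\ off this set. Hence
\[
g_\varepsilon=f\cdot\frac{\bar f\,g_\varepsilon}{\max(|f|,\eta)^2}
\in f\mathcal A\subset\cN.
\]
As $\varepsilon\to0$, the functions $g_\varepsilon$ stay bounded in
$\cD^h(\mu)$ and tend to $g$ in $L^2$. Thus $g\in\cN$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA} and Corollary \ref{corA}}

We may assume $|f|\le1$. The invariant subspace $\cD_{\cZ(f)}(\mu)$ contains
the outer function $f$. By (c) it equals $[g]$ for some bounded outer $g$, and
we have to show that $g\in[f]$.

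Let $E$ be a nonempty $\cK$-set and let $F$ be given by Lemma \ref{F}. By (a),
the subspace $[f\vee\rho_E]$ contains both $f$ and $F$. Proposition \ref{lift}
and Lemma \ref{synth} show that it contains $g$. Proposition \ref{local} now
gives $g\in[f]$. This proves the theorem, and the corollary follows from it
and (c). \qed

\section{Non-cyclic functions with polar zero sets}

Non-cyclicity will come from a backward iteration of averages of $|g|^2$ over
the generations of a Cantor-type set. This mechanism is due to Chen, Fang and
Guo \cite{CFG}; see also \cite{Ma}. Here we have no control on the lengths of
the arcs, since the set must fit inside $E$, and the measure is designed to
compensate for this. In this section distances are measured along the circle,
and all implied constants are absolute.

\subsection{The construction}

Let $E$ be as in Theorem \ref{thmB}. Remove from $E$ all open arcs $V$ such
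that $E\cap V$ is covered by countably many $\cK$-sets, and call the remaining
closed set $E'$. By Lindel\"of's theorem, $E\setminus E'$ is covered by
countably many $\cK$-sets. Hence $E'\ne\emptyset$, and $E'\cap\overline V$ is
not a $\cK$-set for any open arc $V$ meeting $E'$. Applying this to a short arc
around a point of $E'$, we obtain the following property.
\begin{itemize}
\item[$(*)$] If an open arc $V$ meets $E'$ and $\varepsilon>0$, then $V$
contains a closed arc $I$ with $|I|<\varepsilon$ and
$\sup_I\dist(\cdot,E')\le\varepsilon|I|$.
\end{itemize}

Let $M_0$ be a large absolute constant. Define $q_1=1$ and, for $n\ge1$,
\[
M_n=M_0e^{q_n},\qquad N_n=\lceil e^{4M_n}\rceil,\qquad q_{n+1}=q_nN_n.
\]
Call a closed arc \emph{$n$-full} if, when it is cut into $N_n$ equal pieces,
the open middle third of each piece meets $E'$.

We construct families $\cG_n$ of $q_n$ disjoint $n$-full arcs. Let $\cG_1$
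consist of one $1$-full arc of length less than $1$. Given $\cG_n$, let $\cP_n$
be the family of the $q_{n+1}$ pieces of its arcs. For $J\in\cP_n$, use $(*)$
to choose an $(n+1)$-full arc $I_J$ in the middle third of $J$, with
\begin{equation}\label{small}
M_{n+1}|I_J|\le|J|/100,
\end{equation}
and let $\cG_{n+1}=\{I_J:J\in\cP_n\}$. Let $\zeta_J$ be a point at distance
\[
t_J:=\big(M_{n+1}|I_J|\,|J|\big)^{1/2}
\]
from the centre of $I_J$. By \eqref{small}, $10|I_J|\le t_J\le|J|/10$. So
$\zeta_J\in J$, $\dist(\zeta_J,\T\setminus J)\ge|J|/5$ and
$\dist(\zeta_J,3I_J)\asymp t_J$. Put
\[
Z=\bigcap_{n\ge1}\bigcup_{I\in\cG_n}I\subset E',\qquad
\mu=\sum_{n\ge1}e^{-M_n}\sum_{J\in\cP_n}|J|\,\delta_{\zeta_J}.
\]
Choose smooth functions $\phi_n:\T\to[0,1]$ which equal $1$ on the arcs $2I$
and vanish outside the arcs $3I$, $I\in\cG_n$. Set
$U_n=\sum_{k>n}2M_k\phi_k$ for $n\ge0$.

\begin{lem}\label{tail}
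We have $U_0\in L^1(\T)$ and, for $n\ge1$ and $J\in\cP_n$,
\[
\int_\T\frac{U_n(\xi)}{|\xi-\zeta_J|^2}\,dm(\xi)\lesssim\frac1{|J|}.
\]
\end{lem}

\begin{proof}
By \eqref{small} and a geometric series,
$\int_{3I}U_{n-1}\,dm\lesssim M_n|I|$ for $I\in\cG_n$. In particular
$U_0\in L^1$. The function $U_n$ is supported on the arcs $3I_{J'}$,
$J'\in\cP_n$. The arc $3I_J$ contributes
$\lesssim M_{n+1}|I_J|/t_J^2=1/|J|$. If $J'\ne J$, then
$\dist(\zeta_J,3I_{J'})\ge|J'|/4$ and $\int_{3I_{J'}}U_n\,dm\lesssim|J'|$, so
$3I_{J'}$ contributes $\lesssim\int_{J'}|\xi-\zeta_J|^{-2}dm(\xi)$. These
terms add up to at most
$\int_{\T\setminus J}|\xi-\zeta_J|^{-2}dm(\xi)\lesssim1/|J|$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

Let $f$ be the outer function with $|f|=e^{-U_0}$. The function $U_0$ is smooth
off $Z$ and tends to $+\infty$ at $Z$. Hence $f\in A(\D)$ and $\cZ(f)=Z$.

\emph{Step 1: $f\in\cD(\mu)$.} Let $J$ be a piece of $I\in\cG_n$, and put
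$a=|f(\zeta_J)|=e^{-2(M_1+\dots+M_n)}$. If $|f(\xi)|>a$, then $\xi\notin2I$ and
$\Psi(a,|f(\xi)|)\le1$. Otherwise $\Psi(a,|f(\xi)|)\le2a^2U_n(\xi)$. Lemmas
\ref{var} and \ref{tail} give
\[
\cD_{\zeta_J}(f)\lesssim\frac1{|I|}+\frac{e^{-4M_n}}{|J|}\lesssim\frac1{|I|}.
\]
Thus $\cD_\mu(f)\lesssim\sum_nq_ne^{-M_n}<\infty$.

\emph{Step 2: $c_\mu(Z)=0$.} The function $\phi_n$ equals $1$ near $Z$, and
$\|\phi_n\|_{L^2}\to0$. If $J\in\cP_k$ with $k<n$, then $\phi_n^2\le U_k/M_n$,
so $\cD_{\zeta_J}(\phi_n)\lesssim1/(M_n|J|)$ by Lemma \ref{tail}. The remaining
atoms lie in the arcs $I\in\cG_n$. Those in $I$ have total mass
$\lesssim e^{-M_n}|I|$, and $\cD_\zeta(\phi_n)\lesssim1/|I|$ for $\zeta\in I$.
Therefore
\[
\cD_\mu(\phi_n)\lesssim q_n/M_n+q_ne^{-M_n}\longrightarrow0.
\]

\emph{Step 3: $f$ is not cyclic.} Let $g=pf$, where $p\neq0$ is a polynomial,
and suppose that $\cD_\mu(g)\le1$. We claim that for every $n\geq1$
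\begin{equation}\label{Hn}
\frac1{|I|}\int_I|g|^2\,|d\xi|\le e^{-2M_n},\qquad I\in\cG_n.
\end{equation}
This is true for large $n$, because $|g|^2\le\|p\|_\infty^2e^{-4M_n}$ on these
arcs. Assume it for $n+1$. Let $J\in\cP_n$ and $a=|g(\zeta_J)|$. Note that
$\Psi(a,b)\ge a^2(\log(a^2/b^2)-1)$. If $a^2>e^{-M_{n+1}}$, then \eqref{RS} and
Jensen's inequality on $I_J$ give
\[
\cD_{\zeta_J}(g)\gtrsim\frac{|I_J|}{t_J^2}\,a^2\big(\log a^2+2M_{n+1}-1\big)
\gtrsim\frac{a^2}{|J|}.
\]
So in all cases $a^2\le e^{-M_{n+1}}+C|J|\cD_{\zeta_J}(g)$. We also have
$\int_J|g-g(\zeta_J)|^2|d\xi|\lesssim|J|^2\cD_{\zeta_J}(g)$. Summing over the
pieces $J$ of $I\in\cG_n$, we obtain
\[
\frac1{|I|}\int_I|g|^2|d\xi|
\le2e^{-M_{n+1}}+\frac C{N_n}\sum_{J}|J|\,\cD_{\zeta_J}(g)
\le2e^{-M_{n+1}}+Ce^{-3M_n}.
\]
If $M_0$ is large enough this is at most $e^{-2M_n}$, and the claim follows.

If $p_jf\to1$ in $\cD(\mu)$, then $\cD_\mu(p_jf)\to0$ and $p_jf\to1$ in $L^2$.
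This contradicts \eqref{Hn} for $n=1$. \qed

\subsection{A remark on condition \eqref{hcond}}\label{remark}

Take $E=\T$. Every arc is then $n$-full, so we may impose equality in
\eqref{small}. The arcs of $\cG_n$ have a common length $\ell_n$, and their
pieces have length $s_n=\ell_n/N_n$. The atoms indexed by $\cP_n$ lie at
distance $\asymp s_n$ from $Z$ and have total mass $b_n=e^{-M_n}q_n\ell_n$.
Hence $\mu(Z_t)\lesssim h(t)$, where
\[
h(t):=\sum_{n\ge1}b_n\min\big(t/s_n,(t/s_n)^{1/8}\big).
\]
The series converges, since
$b_ns_n^{-1/8}\lesssim q_ne^{-M_n/2}\ell_n^{7/8}$. The function $h(t)/t$
decreases, and $h(t)/t^\sigma$ increases for $\sigma<1/8$. For
$\ell_{n+1}\le t\le s_n$,
\[
\frac{h(t)}t\lesssim\sum_{k\le n}e^{-M_k}q_{k+1}+\sum_{k>n}q_ke^{-M_k/2}
\lesssim q_{n+1}.
\]
Since $\log(s_n/\ell_{n+1})=\log(100M_{n+1})\ge q_{n+1}$, we get
$\int_0dt/h(t)=\infty$. So the non-cyclic function $f$ satisfies every
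hypothesis of \cite[Theorem 1.6]{EKM} except $(\cK)$.

\section{Approximation in the classical Dirichlet space}

In this section $\mu=m$, and $c_m$ is comparable to the capacity of the kernel
$\log(4/|\zeta-\xi|)$. Thus each open set $G\subset\T$ has a capacitary measure
$\nu_G$ whose mass and energy are $\lesssim c_m(G)$ and whose potential is at
least $1$ a.e.\ on $G$; see \cite{EKMR}.

We shall cut $f$ off along each level set of a dyadic potential and then
average over the level. A single cut may have a large Dirichlet integral, but
the average does not. The argument is guided by Bishop's observation \cite{Bi}
that arcs can be enlarged from length $\ell$ to length $\ell^\tau$, for fixed
$\tau\in(0,1)$, at the cost of a constant factor in capacity.

\subsection{The approximating functions}

Let $f\in\cD$ be outer, with $|f|\le1$ and $c_m(\cZ(f))=0$. Suppose that
$U=\log(1/|f|)$ satisfies, for some $\sigma\in(0,1)$,
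\begin{equation}\label{morrey}
\int_IU\,dm\lesssim|I|^\sigma\qquad\text{for all arcs }I.
\end{equation}
Put $\kappa=\sigma/16$ and let $\varepsilon>0$ be small. The constants below
may depend on $f$ and $\sigma$, but not on $\varepsilon$ or on the level
$\lambda$.

By (d) and compactness, there are open sets $G$ of arbitrarily small capacity
such that $|f|\ge\eta$ on $\T\setminus G$ for some $\eta=\eta(G)>0$. Let
$\nu=3\nu_G$. We use the half-open dyadic arcs $K$ of length $2\pi2^{-j}$,
$j\ge3$. Write $\zeta_K$ for the centre of $K$, and put $a(K)=\nu(3K)$. By
Fubini's theorem, $\sum_Ka(K)^2$ is at most a constant times the energy of
$\nu$, and
\[
\sum_{K\ni\zeta}a(K)\ge\int_\T\log\frac4{|\zeta-\xi|}\,d\nu(\xi)-C\nu(\T).
\]
Call $K$ \emph{heavy} if $a(K)\ge|K|^\kappa$. The other arcs contribute at most
$\sum_j\min(\nu(\T),(2\pi2^{-j})^\kappa)$ to the sum on the left, and this
tends to $0$ with $\nu(\T)$. We can therefore fix $G$ so that
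\begin{equation}\label{nu}
\nu(\T)\le\varepsilon,\qquad\sum_Ka(K)^2\le1,\qquad
\sum_{K\ni\zeta,\ K\text{ heavy}}a(K)>1\quad\text{for a.e. }\zeta\in G.
\end{equation}
The numbers $a(K)$ of one generation add up to at most $3\varepsilon$, so
\begin{equation}\label{heavy}
\sum_{K\text{ heavy}}|K|^{2\kappa}\le\sum_Ka(K)|K|^\kappa\lesssim\varepsilon.
\end{equation}

Let $\psi(K)$ be the sum of $a(K')$ over the heavy arcs $K'\supseteq K$. For
$0<\lambda<1$, let $\cC_\lambda$ be the family of maximal dyadic arcs $J$ with
$\psi(J)>\lambda$. These arcs are heavy, and by \eqref{nu} they cover almost
all of $G$. Put $\chi_J=\min(1,\dist(\cdot,J)/|J|)$, and define
\[
f_\lambda=f\vee\inf_{J\in\cC_\lambda}\chi_J,\qquad
V_\lambda(z)=\sum_{J\in\cC_\lambda}
\frac{a(J)|J|^\kappa}{(1+|J|-\bar\zeta_Jz)^{1/2}},
\]
where an empty infimum equals $1$. Both depend measurably on $\lambda$, since
each set $\{\lambda:J\in\cC_\lambda\}$ is an interval. Every term of
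$V_\lambda$ has argument in $(-\pi/4,\pi/4)$, so
\begin{equation}\label{ReV}
\re V_\lambda(z)\asymp\sum_{J\in\cC_\lambda}
\frac{a(J)|J|^\kappa}{(|J|+|z-\zeta_J|)^{1/2}}.
\end{equation}

\begin{lem}\label{first}
We have $\int_\D|e^{-V_\lambda}f_\lambda'|^2\,dA\lesssim1$.
\end{lem}

\begin{proof}
The function $|e^{-V_\lambda}|^2$ is at most the Poisson integral of its
boundary values. By \eqref{area}, the integral in question is therefore at most
$\int_\T|e^{-V_\lambda(\zeta)}|^2\cD_\zeta(f_\lambda)\,dm(\zeta)$. By Lemma
\ref{trunc}, this is at most $3\cD_m(f)+8\sum_{J\in\cC_\lambda}Y_J$, where
\[
Y_J=\int_\T\int_\T|e^{-V_\lambda(\zeta)}|^2\,
\frac{|\chi_J(\xi)-\chi_J(\zeta)|^2}{|\xi-\zeta|^2}\,(1+U(\xi))
\,dm(\xi)\,dm(\zeta).
\]
If $|\zeta-\zeta_J|\le4|J|^{\sigma/2}$, then \eqref{ReV} gives
$\re V_\lambda(\zeta)\gtrsim|J|^{2\kappa-\sigma/4}=|J|^{-2\kappa}$, because $J$
is heavy. These points contribute $\lesssim|J|^{-2}\exp(-c|J|^{-2\kappa})$. For
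the other points $\zeta$, the integrand vanishes unless
$|\xi-\zeta_J|\le2|J|$. By \eqref{morrey} they contribute
$\lesssim|J|^{-\sigma/2}|J|^\sigma$. Hence $Y_J\lesssim|J|^{2\kappa}$, and we
conclude by \eqref{heavy}.
\end{proof}

\begin{lem}\label{second}
The function $H(z)=\int_0^1|V_\lambda'(z)e^{-V_\lambda(z)}|\,d\lambda$
satisfies $\int_\D H^2\,dA\lesssim1$.
\end{lem}

\begin{proof}
For a dyadic arc $K$ put
\[
x_K(\lambda)=|K|^{-1/2}\sum_{J\in\cC_\lambda,\ J\subseteq K}a(J)|J|^\kappa .
\]
We first show that, for every integer $n\ge0$,
\begin{equation}\label{decay}
x_K(\lambda)>0,\quad\lambda'\ge\lambda+n\,a(K)
\quad\Longrightarrow\quad x_K(\lambda')\lesssim2^{-n\kappa}x_K(\lambda).
\end{equation}
Since $x_K(\lambda)>0$, no arc strictly containing $K$ has $\psi>\lambda$. So
each $J'\in\cC_{\lambda'}$ contained in $K$ lies in some $J\in\cC_\lambda$
contained in $K$. Write $|J'|=2^{-j}|J|$. By the maximality of $J$,
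\[
\lambda'<\psi(J')\le\lambda+(j+1)a(K),
\]
whence $j\ge n$. For fixed $J$ and $j$, the numbers $a(J')$ add up to at most
$3a(J)$. Summing over $j\ge n$ and over $J$ gives \eqref{decay}.

By \eqref{decay}, each set $\{\lambda:2^i\le x_K(\lambda)<2^{i+1}\}$,
$i\in\mathbb Z$, has diameter $\lesssim a(K)$. Hence, for fixed $c>0$,
\begin{equation}\label{window}
\int_0^1x_K(\lambda)e^{-cx_K(\lambda)}\,d\lambda\lesssim a(K).
\end{equation}

Let $\Gamma(z)$ be the family of dyadic arcs $K$ with $|z-\zeta_K|\le4|K|$. It
contains all the arcs of maximal length. If $K$ is the smallest member of
$\Gamma(z)$ containing a given dyadic arc $J$, then
$|K|\le|J|+|z-\zeta_J|$. It follows that
\[
|V_\lambda'(z)|\lesssim\sum_{K\in\Gamma(z)}\frac{x_K(\lambda)}{|K|}.
\]
On the other hand, \eqref{ReV} gives $\re V_\lambda(z)\ge c\,x_K(\lambda)$ for
every $K\in\Gamma(z)$. So by \eqref{window},
$H(z)\lesssim\sum_{K\in\Gamma(z)}a(K)/|K|$.

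The family $\Gamma(z)$ has boundedly many arcs of each length, and all its
lengths are at least $(1-|z|)/4$. By the Cauchy--Schwarz inequality,
\[
H(z)^2\lesssim(1-|z|)^{-1/2}\sum_{K\in\Gamma(z)}a(K)^2|K|^{-3/2}.
\]
The integral of $(1-|z|)^{-1/2}$ over $\{z\in\D:K\in\Gamma(z)\}$ is
$\lesssim|K|^{3/2}$. Thus $\int_\D H^2dA\lesssim\sum_Ka(K)^2\le1$.
\end{proof}

\subsection{Proof of Theorem \ref{thmC} and Corollary \ref{corC}}

Only the sufficiency of the capacity condition needs a proof. Since $f\in H^2$,
we have $P[\log^+|f|](z)\lesssim(1-|z|)^{-1/2}$. Hence $f\wedge1$ satisfies
\eqref{growth} with exponent $\max(\beta,1/2)$, and we may assume that
$|f|\le1$ and $\beta\geq1/2$. Evaluating \eqref{growth} at the point at
distance $|I|$ below the centre of a short arc $I$ gives \eqref{morrey} with
$\sigma=1-\beta$. With the notation above, set
\[
g_\varepsilon=\int_0^1e^{-V_\lambda}f_\lambda\,d\lambda.
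\]
Then $|g_\varepsilon|\le1$. Lemmas \ref{first} and \ref{second} and
Minkowski's inequality give $\cD_m(g_\varepsilon)\lesssim1$. Since
$|f_\lambda|=|f|$ a.e.\ on $G$ and $|f|\ge\eta$ off $G$, we have
$|f_\lambda|\le|f|/\eta$ on $\D$. Thus $|g_\varepsilon|\le|f|/\eta$, and
$g_\varepsilon\in[f]$ by (a).

By \eqref{heavy}, $0\le V_\lambda(0)\lesssim\varepsilon$, and $|f_\lambda|=1$
outside a subset of $\T$ of measure $\lesssim\varepsilon$. As
$|f_\lambda|\ge e^{-U}$ with $U\in L^1$, it follows that
$g_\varepsilon(0)\to1$ when $\varepsilon\to0$. So $g_\varepsilon\to1$ in $H^2$,
and hence weakly in $\cD$. Therefore $1\in[f]$ and $f$ is cyclic. If
$\log|f|\in L^p(\T)$ with $p>1$, then H\"older's inequality gives
\eqref{growth} with $\beta=1/p$. This proves the theorem.

For the corollary, assume that $|f|\le1$ and that $\cZ(f)$ is polar. Let $E$ be
a set of the cover. The logarithm of $|f\vee\rho_E|$ belongs to some $L^p$ with
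$p>1$, and $\cZ(f\vee\rho_E)\subset\cZ(f)$. By the theorem, $f\vee\rho_E$ is
cyclic. Proposition \ref{local} with $g=1$ shows that $f$ is cyclic. \qed

\end{document}
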